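\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\id}{\mathsf e}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\Reg}{\mathrm{Reg}}

\title{Optional Stopping with Bayes Factors beyond Invariant Stopping Rules:
the exact cost, with an application to the $t$-test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bayes factor with a right Haar prior on the nuisance parameter is calibrated, and has expectation one under every null distribution, provided that the stopping rule is invariant. We determine what happens without this proviso. For regular i.i.d.\ models with a Lie group invariance, we prove that (1) the largest null expectation of the Bayes factor stopped by time $N$ is either bounded or asymptotic to $K(\log N)^\kappa(\log\log N)^{\kappa r/2}$, and (2) the least evidence that any always-valid replacement must give up is either bounded, or asymptotic to a multiple of $\sqrt{\log\log N}$, or asymptotic to a multiple of $\log\log N$. All cases and constants are explicit. For Jeffreys' $t$-test, the first quantity is asymptotic to an explicit multiple of $\log N/\sqrt{\log\log N}$ and the second to $\frac38\log\log N$. We also give a finite-sample correction that makes the Bayesian $t$-test an e-process for all stopping rules and all priors on the effect size.
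\end{abstract}

\section{Introduction}
Researchers who use Bayes factors often let the data decide when sampling ends. This has a strong justification when the hypotheses $H_k=\{P_{k,g}:g\in G\}$, $k=0,1$, share a nuisance parameter $g$ that ranges over a group, such as the scale in a $t$-test. Let $\beta_n$ be the Bayes factor based on the right Haar prior. \citet[Theorems~8 and~9]{hhg} (HHG from now on) proved that, for every $g$, the stopped Bayes factor $\beta_\tau$ is calibrated and satisfies $\E_{0,g}[\beta_\tau]=1$. Both theorems require the stopping rule to be \emph{invariant}. This excludes rules as ordinary as `stop once the standard error is below $0.1$'.

Some condition is needed: \citet{perez} give a non-invariant rule under which the expectation exceeds one. But how large can it become, and what does a repair cost? The first question asks for
\[
V_N:=\sup_{g\in G}\ \sup_{\tau\le N}\ \E_{0,g}[\beta_\tau],
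\]
where $\tau$ ranges over \emph{all} stopping times of the data. For the second, call a nonnegative adapted process $(E_n)$ an \emph{e-process} if $\E_{0,g}[E_\tau]\le1$ for all $g$ and all bounded stopping times of the data (and hence, by Fatou's lemma, all finite ones). The cost of the best repair is the \emph{regret}
\[
\Reg_N:=\inf_{(E_n)}\ \max_{n\le N}\ \sup_{g\in G}\ \E_{1,g}[\log(\beta_n/E_n)],
\]
with the infimum over all e-processes, invariant or not. An expectation whose positive part is infinite counts as $+\infty$. Dividing $\beta_n$ by $V_N$ shows that $\Reg_N\le\log V_N$. We find the asymptotics of both quantities, including the leading constants.

\paragraph{Overview}
In \emph{Section~\ref{sec:simple}} we treat the $t$-test by elementary means and obtain an explicit bound that holds for every stopping rule. \emph{Section~\ref{sec:discussion}} explains its practical meaning. In \emph{Section~\ref{sec:general}} we extend the two theorems of HHG to identities for arbitrary stopping rules, and show that strong calibration survives all such rules only in a degenerate case. \emph{Section~\ref{sec:regular}} contains our main results, Theorems~\ref{thm:V} and~\ref{thm:reg}, on regular invariant models. \emph{Section~\ref{sec:jeffreys}} gives their counterparts for Jeffreys' $t$-test. The longer proofs are in Appendix~\ref{app}.

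\paragraph{Scope and Novelty}
The closest earlier work is by \citet{corenflos}, who tests $N(\theta,1)$ against $N(\theta,s^2)$ with $\theta$ unknown. He shows that $\log V_N$ and $\Reg_N$ are both $(1-s^2+o(1))\log\log N$ if $s<1$, and bounded if $s\ge1$. (His regret is measured from the log-optimal e-variable, which in this model adds a constant.) He expects the order $\log\log N$ in a larger class of invariant problems, including the $t$-test. Theorem~\ref{thm:V} gives the asymptotics of $V_N$ itself, rather than of its logarithm, which is new even in his model. Theorems~\ref{thm:reg} and~\ref{thm:t} confirm his expectation for the $t$-test and determine for which regular models it is correct. Two further phenomena appear outside his model: $V_N$ can diverge while $\Reg_N$ stays bounded, and $\Reg_N$ can be of order $\sqrt{\log\log N}$. The first identity of Lemma~\ref{lem:identity} generalizes his change of measure. Lemma~\ref{lem:lower} adapts his lower-bound device, stopping on a geometric grid mixed with stopping at a fixed time, which rests on the duality of \citet{koolen}.

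Earlier e-processes for the $t$-test in the data filtration come from universal inference \citep{wang} or from applying an adjuster to $\beta_n$ \citep{choe}. Both devices typically lose a term of order $\log n$ in log-evidence; for universal inference see \citet{hao}. Theorem~\ref{thm:explicit} loses $2\log\log n+O(1)$.

\section{The Simple Case}\label{sec:simple}
\begin{example}\label{ex:t}
Under $P_0$ the $X_i$ are i.i.d.\ $N(0,1)$. Under $Q_\delta$ we have $X_i=(\delta+\zeta_i)/\sqrt{1+\delta^2}$ with $\zeta_i$ i.i.d.\ $N(0,1)$. Given a proper prior $W$ on the effect size $\delta$, put $P_1=\int Q_\delta\,W(\mathrm d\delta)$. Let $P_{k,t}$, with density $p_{k,t}$, be the law of $e^tX$ under $P_k$. The right Haar prior is $\mathrm dt$, and $\beta_n=\bar p_1/\bar p_0$ with $\bar p_k=\int p_{k,t}(X^n)\dif t$. Our normalization of $Q_\delta$ to second moment one does not affect $\beta_n$. Jeffreys' test takes $W$ to be standard Cauchy.
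\end{example}

Write $\E_k$ for expectation under $P_k$, and put
\[
Y_n=\tfrac12\log\Big(\frac1n\sum_{i\le n}X_i^2\Big),\qquad
\Lambda(y)=\tfrac12(e^{2y}-1)-y,\qquad f_n(y)=c_ne^{-n\Lambda(y)},
\]
where $1/c_x=\int e^{-x\Lambda(y)}\dif y$. Then $f_n$ is the density of $Y_n$ under $P_0$. The constant $c_x$ increases with $x$, and Stirling's formula gives $\sqrt{x/\pi}\,e^{-1/(6x)}\le c_x\le\sqrt{x/\pi}$. Since $p_{0,0}/\bar p_0=f_n(Y_n)$, we have $\beta_np_{0,0}=f_n(Y_n)\bar p_1$. Summing over the values of $\tau$ gives
\begin{equation}\label{eq:haar}
\E_0[\beta_\tau]=\int\E_1\big[f_{\tau_t}(t+Y_{\tau_t})\big]\dif t,\qquad\tau_t:=\tau(e^tX).
\end{equation}
The same holds with an adapted weight inserted on both sides.

\begin{theorem}[A correction for all stopping rules]\label{thm:explicit}
Let $j(n)=1+\lfloor\log_4n\rfloor$. For every prior $W$ we have $V_N\le4.2\,j(N)$, and
\[
E_n=\frac{\beta_n}{4.2\,j(n)(j(n)+1)}
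\]
is an e-process.
\end{theorem}

\begin{proof}
By invariance of $\beta_n$ it suffices to consider $P_0$. Put $v=1/(1+\delta^2)$. For $\lambda<1/2$, the inequality $1-x\le e^{-x}$ gives
\[
\E_{Q_\delta}\big[e^{\lambda X_1^2}\big]=(1-2\lambda v)^{-1/2}\exp\Big(\frac{\lambda(1-v)}{1-2\lambda v}\Big)\le(1-2\lambda)^{-1/2}.
\]
The averages $e^{2Y_n}$ form a reverse martingale. Apply Doob's inequality to $\exp(\lambda ke^{2Y_n})$, $n\ge k$, with $1-2\lambda=e^{-2y}$. We obtain
\begin{equation}\label{eq:chernoff}
Q_\delta\Big(\sup_{n\ge k}Y_n\ge y\Big)\le e^{-k\Lambda(y)}\ \ (y>0),\qquad
Q_\delta\Big(\inf_{n\ge k}Y_n\le y\Big)\le e^{-k\Lambda(y)}\ \ (y<0).
\end{equation}
Hence $\Delta_k:=\sup_{n\ge k}Y_n^++\sup_{n\ge k}Y_n^-$ has mean at most $1/c_k$, and second moment $O(1/k)$ uniformly in $\delta$. The function $e^{-k\Lambda}$ is unimodal with maximum $1$ at $0$, so
\begin{equation}\label{eq:block}
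\int\max_{k\le n\le l}f_n(t+Y_n)\dif t\le c_l\int\max_{k\le n\le l}e^{-k\Lambda(t+Y_n)}\dif t\le c_l(1/c_k+\Delta_k).
\end{equation}
Taking $l=4k-1$ in \eqref{eq:block} and using \eqref{eq:haar},
\[
\E_0[\beta_\tau;\,k\le\tau<4k]\le2c_{4k-1}/c_k\le4e^{1/(6k)-1/(8k)}<4.2 .
\]
Both claims follow by summing over $k=1,4,16,\dots$
\end{proof}

\section{Discussion: when does this matter?}\label{sec:discussion}
The bound $P_{0,g}(\sup_n\beta_n\ge1/\alpha)\le\alpha$ of HHG does not mention the stopping rule, so a single test that rejects at $1/\alpha$ needs no correction. The expectation matters once $\beta_\tau$ is passed on as an e-value, for example to be multiplied with the outcome of a later study. An analyst who cannot vouch for the invariance of the stopping rule can then use Theorem~\ref{thm:explicit}. With at most a million observations, dividing by $42$ is enough, whatever the prior.

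The results below show that no constant divisor works for all horizons, and that no other e-process for the $t$-test can improve on the order $\log\log n$ of the loss. They are asymptotic in $\log\log N$, so their constants should not be used as numerical corrections.

\section{The General Case}\label{sec:general}
We use the setting of HHG, writing the action on the left as in \citet{eaton}. A locally compact, second countable group $G$, with identity $\id$ and right Haar measure $\nu$, acts continuously on the outcomes. The action on samples of size $n\ge m$ is proper, after removal of a null set. All sample sizes and stopping times are at least $m$. The law of $gX$ under $P_k$ is $P_{k,g}$, and all these laws are equivalent on $\F_n=\sigma(X^n)$.

Let $\ell_{k,n}(g)=\ell_{k,n}(g;X^n)$ be the density of $P_{k,g}$ relative to $P_k$ on $\F_n$. We use versions that satisfy
\begin{equation}\label{eq:cocycle}
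\ell_{k,n}(g;hx)=\ell_{k,n}(h^{-1}g;x)/\ell_{k,n}(h^{-1};x),
\end{equation}
as ratios of positive densities relative to a relatively invariant measure do. We assume that $D_{k,n}=\int\ell_{k,n}\dif\nu$ is finite, so that $\pi_{k,n}(g)=\ell_{k,n}(g)/D_{k,n}$ is the posterior density of $g$ under $H_k$. The Bayes factor is
\[
\beta_n=R_n\cdot\frac{\mathrm dP_1}{\mathrm dP_0}\Big|_{\F_n},\qquad\text{where }R_n:=\frac{D_{1,n}}{D_{0,n}}=\frac{\pi_{0,n}(\id)}{\pi_{1,n}(\id)} .
\]
It is invariant, and it equals $\mathrm dP_1/\mathrm dP_0$ on the $\sigma$-algebra $\mathcal G_n\subset\F_n$ of invariant events \citep[Theorem~2.1]{bpv}. Since $\tau(g\,\cdot)$ is a stopping time whenever $\tau$ is, we may restrict attention to $g=\id$.

The next lemma is a form of the classical agreement between right Haar posteriors and fiducial distributions \citep{hora}.

\begin{lemma}\label{lem:identity}
For every $\F_n$-measurable $\varphi\ge0$,
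\[
\E_0[\beta_n\varphi]=\E_1[R_n\varphi]=\E_1\int\varphi(g^{-1}X)\,\pi_{0,n}(g)\,\nu(\mathrm dg).
\]
Moreover $R_n(g^{-1}X)=\pi_{0,n}(g)/\pi_{1,n}(g)$, and replacing $X$ by $hX$ translates both posteriors by $h$ on the left.
\end{lemma}

\begin{proof}
The first equality is the definition of $\beta_n$. Define $\chi$ by $\nu(hA)=\chi(h)\nu(A)$. By \eqref{eq:cocycle}, $\pi_{k,n}(g\mid hx)=\pi_{k,n}(h^{-1}g\mid x)/\chi(h)$, which gives the last sentence. Next,
\[
\E_1[R_n\varphi]=\int\E_{1,h}[\pi_{0,n}(\id)\varphi]\,\nu(\mathrm dh)=\E_1\int\varphi(hX)\,\pi_{0,n}(h^{-1})\,\chi(h)^{-1}\nu(\mathrm dh),
\]
and inversion carries $\chi^{-1}\nu$ to $\nu$.
\end{proof}

\begin{theorem}[Calibration under arbitrary stopping]\label{thm:cal}
Let $\tau$ be almost surely finite under $P_0$ and $P_1$, and let $P_k^{[\beta_\tau]}$ be the law of $\beta_\tau$ under $P_k$. Then
\begin{equation}\label{eq:cal}
\E_0[\beta_\tau]=\E_1[R_\tau],\qquad
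\frac{\mathrm dP_1^{[\beta_\tau]}}{\mathrm dP_0^{[\beta_\tau]}}(b)=\frac{b}{\E_1[R_\tau\mid\beta_\tau=b]}\quad\text{a.e.}
\end{equation}
If $\tau$ is invariant, the conditional expectation equals one. Suppose further that $\beta_n\to0$ under $P_0$ and $\beta_n\to\infty$ under $P_1$, in probability. Then strong calibration (the derivative in \eqref{eq:cal} equals $b$) holds for all bounded stopping times if and only if $R_n=1$ almost surely for all $n$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:identity} gives $\E_0[\beta_\tau\varphi(\beta_\tau)]=\E_1[R_\tau\varphi(\beta_\tau)]$ for all $\varphi\ge0$, which is \eqref{eq:cal}. For $A\in\mathcal G_n$ we have $\E_1[R_n;A]=\E_0[\beta_n;A]=P_1(A)$. Taking $A=\{\tau=n,\beta_n\in B\}$ and summing over $n$ settles the invariant case.

It remains to prove `only if'. Take $A\in\F_n$, let $\tau=n$ on $A$ and $\tau=N$ elsewhere, and let $\varphi$ be continuous with compact support in $(0,\infty)$. Calibration gives $\E_1[\varphi(\beta_\tau)]=\E_0[\beta_\tau\varphi(\beta_\tau)]$. Letting $N\to\infty$ leaves $\E_1[\varphi(\beta_n);A]=\E_1[R_n\varphi(\beta_n);A]$, so $R_n=1$.
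\end{proof}

The invariant case is the result of HHG. The condition $R_n=1$ says that $\beta_n$ is the likelihood ratio that we would use if the nuisance parameter were known. In all other cases, $V_N$ is the value of an optimal stopping problem with reward $R_n$, to which we now turn.

\section{Arbitrary stopping in regular models}\label{sec:regular}
\subsection{Background and assumptions}
Let $G$ be a Lie group of dimension $d\ge1$, and let the data be i.i.d.\ under $P_0$ and $P_1$. Let $l_k(\theta;x)$ be the log-likelihood ratio of $P_{k,\exp\theta}$ to $P_k$ for one outcome, with score $s_k(x)=\nabla l_k(0;x)$. We assume the following for $k=0,1$.
\begin{enumerate}
\item[(R1)] On a fixed neighbourhood of $0$, $l_k(\cdot\,;x)$ is $C^3$, and its derivatives of orders one to three are bounded by a function $M(x)$ with $\E_1e^{cM}<\infty$ for some $c>0$.
\item[(R2)] $\E_1s_k=0$, and $I_k:=-\E_1\nabla^2l_k(0;X_1)$ is positive definite.
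\item[(R3)] $P_1\big(\int_{G\setminus U}\ell_{k,n}\dif\nu>n^{-p}\big)=O(n^{-p})$ for every neighbourhood $U$ of $\id$ and every $p>0$. Also, $\E_1(\log^+D_{0,n})^2$ grows at most polynomially in $n$.
\end{enumerate}
The condition $\E_1s_0=0$ is a normalization. It holds when we take $P_0$ to be the member of $H_0$ closest to $P_1$ in Kullback--Leibler divergence, a choice that does not affect $\beta_n$.

The first part of (R3) follows from (R1) and (R2) if the log-likelihood is concave in some global coordinates on $G$ and $\log^+D_{k,m}$ has all moments. Indeed, outside an event of exponentially small probability, the log-likelihood ratio of $X_{m+1},\dots,X_n$ is at most $-cn$ on the boundary of a small ball around $\id$. By concavity the same holds outside the ball, so the integral is at most $D_{k,m}e^{-cn}$.

Choose the basis of the Lie algebra so that $I_1$ is the identity matrix $I$, and write $H=I_0$. Put
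\[
a_n=\frac1{\sqrt n}\sum_{i\le n}s_1(X_i),\qquad
\rho_n=\frac1{\sqrt n}\sum_{i\le n}(H^{-1}s_0-s_1)(X_i),\qquad\Sigma=\mathrm{Cov}_1(\rho_1).
\]
Thus $\rho_n$ is, to first order, $\sqrt n$ times the difference between the estimates of $g$ under the two hypotheses. Under $P_1$, $a_n$ has covariance $I$ and is uncorrelated with $\rho_n$ (Appendix~\ref{app:laplace}). We shall see that $R_n\approx\sqrt{\det H}\,e^{\Phi(a_n,\rho_n)}$, where
\[
\Phi(a,\rho)=\tfrac12|a|^2-\tfrac12(a+\rho)^\top H(a+\rho).
\]
On $\R^d\times\mathrm{range}(\Sigma)$, choose coordinates $z\in\R^D$ in which $(a_1,\rho_1)$ has identity covariance and $2\Phi=\sum_i\lambda_iz_i^2$ with $\lambda_1\ge\dots\ge\lambda_D$. Let $\kappa=\lambda_1$, and let $r$ be its multiplicity.

We always have $\kappa<1$, because $2\Phi\le|a|^2\le|z|^2$, and equality throughout forces $a+\rho=\rho=0$. By considering $a=-\rho$ we see that $\kappa\le0$ if and only if $\Sigma=0$ and $H\succeq I$.

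\subsection{The expectation of the stopped Bayes factor}
\begin{theorem}[Frequentist optional stopping with arbitrary rules]\label{thm:V}
Assume (R1)--(R3). If $\Sigma=0$ and $H\succeq I$, then $V_N$ is bounded. Otherwise $0<\kappa<1$, and as $N\to\infty$,
\[
V_N\sim\sqrt{\det H}\,(1-\kappa)^{1-\kappa}
\left(\frac{\log N\,(\log\log N)^{r/2}}{\Gamma(r/2)\prod_{i>r}\sqrt{1-\lambda_i/\kappa}}\right)^{\kappa}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:V}. It shows that the supremum is approached by stopping when $R_n$ first crosses a decreasing boundary. The normalization inside the brackets is of the type found by \citet{darling}. An analogous result for optimal stopping of i.i.d.\ heavy-tailed rewards is due to \citet{kennedy}.

\subsection{The best e-process}
Put $\kappa_0=1-\lambda_{\min}(H)\le\kappa$, and let $\Pi$ be the orthogonal projection onto $\ker(H-I)$.

\begin{theorem}[The cost of validity under all rules]\label{thm:reg}
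Assume (R1)--(R3), and let $\rho\sim N(0,\Sigma)$.
\begin{enumerate}
\item[(i)] If $\kappa_0>0$, then $\Reg_N\sim\kappa_0\log\log N$.
\item[(ii)] If $\kappa_0=0$ and $\Pi\Sigma\ne0$, then $\Reg_N\sim\E|\Pi\rho|\,\sqrt{2\log\log N}$.
\item[(iii)] In all other cases, $\sup_N\Reg_N<\infty$.
\end{enumerate}
In each case the bound is attained by a single invariant e-process that does not depend on $N$.
\end{theorem}

The proof is in Appendix~\ref{app:reg}. The reason that $\kappa_0$ replaces $\kappa$ is that large values of $\rho_n$ can be recognized from invariant data and are rare under $H_1$. An e-process can therefore discount them at little cost.

\paragraph{Example~\ref{ex:t} (continued)}
Let $W$ be a point mass at $\delta\neq0$. The log-likelihoods are concave in the inverse scale, $D_{k,1}\le1/(|X_1|p_{k,0}(X_1))$, and $D_{0,n}=1/f_n(Y_n)$. With \eqref{eq:chernoff}, this verifies (R3), and (R1) and (R2) are immediate. Define
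\[
\eta(\delta):=\tfrac12\mathrm{Var}_{Q_\delta}(X_1^2)=1-\frac{\delta^4}{(1+\delta^2)^2}.
\]
Then $H=2/(2+\delta^2)$ and $H(1+\Sigma)=\eta$, which gives $r=1$ and
\[
\kappa=\tfrac12\Big(1-\eta+\sqrt{(1+\eta)^2-4H}\Big),\qquad\kappa_0=\frac{\delta^2}{2+\delta^2}.
\]
For $\delta=1$ we get $\kappa\approx0.44$ and $\kappa_0=1/3$.

\begin{example}
Let $G=\R$ act by translation, and let $P_0$ be standard normal. Both alternatives below are log-concave and satisfy (R1)--(R3). For $P_1=N(0,s^2)$ we have $\Sigma=0$ and $H=s^2$. If $s<1$, Theorem~\ref{thm:V} gives
\[
V_N\sim s^{1+2s^2}\Big(\log N\sqrt{(\log\log N)/\pi}\Big)^{1-s^2}.
\]
For a logistic $P_1$ with scale $s$ we have $H=3s^2$ and $\Sigma=\pi^2/9-1>0$, so $V_N\to\infty$ for every $s$. All three cases of Theorem~\ref{thm:reg} occur: (i) for $s^2<1/3$, (ii) for $s^2=1/3$, and (iii) for $s^2>1/3$.
\end{example}

\section{Jeffreys' $t$-test}\label{sec:jeffreys}
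With a general prior $W$, the data in Example~\ref{ex:t} are no longer i.i.d.\ under $P_1$. Moreover $\kappa\to1$ as $|\delta|\to\infty$, so the tail of the prior matters.

\begin{theorem}\label{thm:t}
In Example~\ref{ex:t}, the following hold as $N\to\infty$.
\begin{enumerate}
\item[(a)] $\sup_WV_N\sim(\log N)/\sqrt{2\pi e}$.
\item[(b)] $V_N\ge(\log N)^{1-\eta(\delta)-o(1)}$ for every $\delta$ in the support of $W$. In particular $V_N\to\infty$ unless $W$ is the point mass at $0$.
\item[(c)] If $W(|\delta|>x)\sim A/x$ as $x\to\infty$, with $A>0$, then
\[
V_N\sim\frac{A}{\sqrt{2\pi e}}\cdot\frac{\log N}{\sqrt{\log\log N}}.
\]
\item[(d)] For every $W$,
\[
\liminf_{N\to\infty}\frac{\Reg_N}{\log\log N}\ge\int\frac{\delta^4}{(1+\delta^2)^2}\,W(\mathrm d\delta).
\]
If $W$ has a positive continuous density, the limit exists and equals this integral.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:t}. For the standard Cauchy prior, $A=2/\pi$, and the substitution $\delta=\tan\theta$ shows that the integral is $3/8$. Hence $\Reg_N\sim\frac38\log\log N$ for Jeffreys' test.

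\section{Concluding Remarks}
We have replaced the invariance condition on the stopping rule by an exact account of what is lost without it. We end with two remarks on scope. First, Theorems~\ref{thm:V} and~\ref{thm:reg} do not require $G$ to be commutative or amenable, but they do require regularity and i.i.d.\ data. Irregular families, such as those whose support depends on $g$, are covered at most by the identities of Section~\ref{sec:general}.

Second, $\beta_n$ is linear in the prior on any further parameters of $H_1$, so $V_N$ for a mixture is at most the average of the values for its components. We have proved sharp asymptotics for mixtures only in the $t$-test. The general mixture case remains open.

\begin{thebibliography}{99}
\bibitem[Berger et~al.(1998)]{bpv}
J.~O. Berger, L.~R. Pericchi, and J.~A. Varshavsky. Bayes factors and marginal distributions in invariant situations. \emph{Sankhy\=a A}, 60:307--321, 1998.
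\bibitem[Choe and Ramdas(2024)]{choe}
Y.~J. Choe and A.~Ramdas. Combining evidence across filtrations. arXiv:2402.09698, 2024.
\bibitem[Corenflos(2026)]{corenflos}
A.~Corenflos. An iterated-logarithm price of anytime validity for log-optimal e-processes. arXiv:2611.11874, 2026.
\bibitem[Darling and Erd\H{o}s(1956)]{darling}
D.~A. Darling and P.~Erd\H{o}s. A limit theorem for the maximum of normalized sums of independent random variables. \emph{Duke Mathematical Journal}, 23:143--155, 1956.
\bibitem[Eaton(1989)]{eaton}
M.~L. Eaton. \emph{Group Invariance Applications in Statistics}. Institute of Mathematical Statistics, 1989.
\bibitem[Hao and Gr\"unwald(2024)]{hao}
Y.~Hao and P.~Gr\"unwald. E-values for exponential families: the general case. arXiv:2409.11134, 2024.
\bibitem[Hendriksen et~al.(2018)]{hhg}
A.~Hendriksen, R.~de~Heide, and P.~Gr\"unwald. Optional stopping with Bayes factors: a categorization and extension of folklore results, with an application to invariant situations. arXiv:1807.09077, 2018.
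\bibitem[Hora and Buehler(1966)]{hora}
R.~B. Hora and R.~J. Buehler. Fiducial theory and invariant estimation. \emph{Annals of Mathematical Statistics}, 37:643--656, 1966.
\bibitem[Kennedy and Kertz(1991)]{kennedy}
D.~P. Kennedy and R.~P. Kertz. The asymptotic behavior of the reward sequence in the optimal stopping of i.i.d.\ random variables. \emph{Annals of Probability}, 19:329--341, 1991.
\bibitem[Koolen and Gr\"unwald(2022)]{koolen}
W.~M. Koolen and P.~Gr\"unwald. Log-optimal anytime-valid e-values. \emph{International Journal of Approximate Reasoning}, 141:69--82, 2022.
\bibitem[P\'erez-Ortiz et~al.(2024)]{perez}
M.~F. P\'erez-Ortiz, T.~Lardy, R.~de~Heide, and P.~Gr\"unwald. E-statistics, group invariance and anytime-valid testing. \emph{Annals of Statistics}, 52, 2024. arXiv:2208.07610.
\bibitem[Wang and Ramdas(2025)]{wang}
H.~Wang and A.~Ramdas. Anytime-valid t-tests and confidence sequences for Gaussian means with unknown variance. \emph{Sequential Analysis}, 2025. arXiv:2310.03722.
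\bibitem[Zaitsev(1998)]{zaitsev}
A.~Yu. Zaitsev. Multidimensional version of the results of Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments. \emph{ESAIM: Probability and Statistics}, 2:41--108, 1998.
\end{thebibliography}

\appendix
\section{Remaining Proofs}\label{app}
Throughout, $T=\log N$ and $L=\log T$, and $\varepsilon>0$ is small. The positive constants $c,C$ may change from line to line.

\subsection{Approximating the posteriors}\label{app:laplace}
For $g=\exp\theta$ near $\id$, differentiating \eqref{eq:cocycle} gives
\begin{equation}\label{eq:score}
s_k(g^{-1}x)=A(\theta)\nabla l_k(\theta;x),
\end{equation}
with a nonrandom matrix $A(\theta)=I+O(|\theta|)$. The left side has mean zero under $P_{1,g}$, so $\E_1[\nabla l_k(\theta)e^{l_1(\theta)}]=0$. By (R1) we may differentiate at $0$, which gives $\E_1[s_ks_1^\top]=I_k$. This proves the covariance claims in Section~\ref{sec:regular}.

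\begin{lemma}\label{lem:laplace}
There are events $\Omega_n\in\F_n$, with $P_1(\Omega_n^c)=O(n^{-p})$ for every $p$, on which $|a_n|+|\rho_n|\le\log n$ and the following hold uniformly for $g=\exp(u/\sqrt n)$ with $|u|\le\log^2n$.
\begin{enumerate}
\item[(a)] $a_n(g^{-1}X)=a_n-u+O(n^{-1/5})$ and $\rho_n(g^{-1}X)=\rho_n+O(n^{-1/5})$.
\item[(b)] The posterior density of $u$ is $1+O(n^{-1/5})$ times the $N(a_n,I)$ density under $H_1$, and $1+O(n^{-1/5})$ times the $N(a_n+\rho_n,H^{-1})$ density under $H_0$. All other $g$ together have posterior mass $O(n^{-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega_n$ be the event that $|a_n|+|\rho_n|\le\log n$, that $\sum_{i\le n}M(X_i)\le n(\E_1M+1)$, and that for both $k$,
\[
\Big|\frac1n\sum_{i\le n}\nabla^2l_k(0;X_i)+I_k\Big|\le n^{-1/4},\qquad\int_{G\setminus U}\ell_{k,n}\dif\nu\le n^{-d-2}.
\]
Here $U$ is a small fixed neighbourhood of $\id$. The probability bound follows from Bernstein's inequality and (R3). On $\Omega_n$, for $g\in U$, Taylor's theorem gives
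\[
\log\ell_{k,n}(g)=u^\top\frac1{\sqrt n}\sum_{i\le n}s_k(X_i)-\tfrac12u^\top I_ku+O\big(n^{-1/4}|u|^2+n^{-1/2}|u|^3\big),
\]
and the corresponding expansion of the gradient. The latter and \eqref{eq:score} give (a). If $U$ is small enough, the display is at most $-c|u|^2$ for $|u|\ge\log^2n$. Finally, $\nu$ has a smooth positive density in $\theta$, so $D_{k,n}\ge cn^{-d/2}$, and integration gives (b).
\end{proof}

Let $\log_U$ be the inverse of $\exp$ on $U$, and zero elsewhere. Let $\hat\rho_n$ be the posterior mean of $\sqrt n\log_U(g_1^{-1}g_0)$, where $g_0$ and $g_1$ are drawn independently from the two posteriors. By Lemma~\ref{lem:identity}, $\hat\rho_n$ is invariant. Since $\log_U(\exp(-\theta_1)\exp\theta_0)=\theta_0-\theta_1+O(|\theta_0|^2+|\theta_1|^2)$, part (b) shows that $\hat\rho_n=\rho_n+O(n^{-1/5}\log^2n)$ on $\Omega_n$.

Let $A_n$ be the event that
\[
|a_n|+|\rho_n|\le\log^3n,\qquad|\hat\rho_n-\rho_n|\le n^{-1/6},\qquad
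\big|\log R_n-\tfrac12\log\det H-\Phi(a_n,\rho_n)\big|\le n^{-1/6}.
\]
For large $n$, Lemmas~\ref{lem:identity} and~\ref{lem:laplace} show that $g^{-1}X\in A_n$ whenever $X\in\Omega_n$ and $|u|\le\log^2n$. Taking $u=0$, and also applying Lemma~\ref{lem:identity} to the indicator of $A_n^c$, we get
\begin{equation}\label{eq:bad}
P_1(A_n^c)+\E_1[R_n;A_n^c]=O(n^{-2}).
\end{equation}

\subsection{A Gaussian stopping problem}
Let $B$ be a standard Brownian motion in $\R^D$ relative to some filtration. Then $Z_s=e^{-s/2}B(e^s)$, $s\ge0$, is a stationary Ornstein--Uhlenbeck process with generator $\cL=\frac12(\nabla^2-z\cdot\nabla)$, where $\nabla^2$ is here the Laplacian. Let $\mu_1=\dots=\mu_r=1$ and $\mu_i<1$ for $i>r$, and put
\[
q(z)=\tfrac12\sum_i\mu_iz_i^2,\qquad F=e^q,\qquad\bar m=\prod_{i>r}(1-\mu_i)^{-1/2},\qquad b=\frac{\bar m\,TL^{r/2}}{\Gamma(r/2)}.
\]

\begin{lemma}\label{lem:ou}
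\begin{enumerate}
\item[(a)] For $S,y\ge1$ we have $P(\sup_{s\le S}q(Z_s)\ge y)\le CSy^{r/2}e^{-y}$.
\item[(b)] For $0<\kappa<1$, we have $\limsup_{T\to\infty}b^{-\kappa}\sup_{\sigma\le T}\E F(Z_\sigma)^\kappa\le(1-\kappa)^{1-\kappa}$, the supremum being over stopping times.
\item[(c)] Let $u(t)=(1+\varepsilon-t)/(1-\kappa)$, and let $\sigma$ be the first $t\in[0,1]$ with $F(Z_{tT})\ge bu(t)$, or $\infty$ if there is none. Then
\[
\liminf_{T\to\infty}\E\big[u(\sigma)^\kappa;\,T^{-1/2}\le\sigma\le1\big]\ge(1-\kappa)^{1-\kappa}(1-\varepsilon^\kappa).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Gaussian integrals.} Write $z=(z',z'')$ with $z'\in\R^r$, and $q=w+q''(z'')$ with $w=|z'|^2/2$. The standard Gaussian measure, weighted by $F$, induces on $(w,z'')$ the measure
\[
\bar m\,\frac{w^{r/2-1}}{\Gamma(r/2)}\dif w\otimes\tilde\gamma,\qquad\tilde\gamma=\bigotimes_{i>r}N\big(0,(1-\mu_i)^{-1}\big).
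\]
Integrate over $w$ first. For every continuous $p(z'')$ of polynomial growth, dominated convergence gives
\begin{equation}\label{eq:tilt}
\E[Fp;\,q\le y]=\Big(\bar m\int p\dif\tilde\gamma+o(1)\Big)\frac{y^{r/2}}{\Gamma(r/2+1)}\qquad(y\to\infty),
\end{equation}
where functions are evaluated at $Z_0$. Likewise, put $w_0=(y-q'')^+$ and use $e^{-q}\le e^{-y}e^{-(w-w_0)}$ for $w\ge w_0$. This gives
\begin{equation}\label{eq:tail}
\E[1+|Z_0|^2;\,q\ge y]\le C(1+y)^{r/2}e^{-y}\qquad(y\ge0).
\end{equation}

\emph{Part (a).} Let $\varphi$ be a fixed smooth function that increases from $0$ at $-1$ to $1$ at $0$. Then $|\cL\varphi(q-y)|\le C(1+|z|^2)\ind{q\ge y-1}$. By Dynkin's formula at the hitting time of $\{q\ge y\}$, the probability is at most $\E\varphi(q-y)+S\,\E|\cL\varphi(q-y)|$. Now use \eqref{eq:tail}.

\emph{The compensator of $F$.} We have $\cL F=Fp$ with
\[
p(z'')=\tfrac12\Big(r+\sum_{i>r}\big(\mu_i-\mu_i(1-\mu_i)z_i^2\big)\Big),\qquad\int p\dif\tilde\gamma=\frac r2 .
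\]
Fix $K>u(0)$, and put $y=\log(Kb)\sim L$ and $h=Fp\ind{q\le y}$. By \eqref{eq:tilt}, $T\,\E h\sim b$ and $T\,\E|h|=O(b)$. For each fixed $x>0$, \eqref{eq:tilt} also gives $\E[Fp^2;\,y-x<q\le y]=o(y^{r/2})$. Splitting at $q=y-x$, we get $\E h^2\le(Ce^{-x}+o(1))e^yy^{r/2}$. Since $x$ is arbitrary, $T\,\E h^2=o(b^2)$.

The process $Z$ has spectral gap $1/2$. Hence each of the increasing processes $b^{-1}\int_0^{tT}h^\pm(Z_s)\dif s$, $t\le1$, has variance at most $4T\,\E h^2/b^2=o(1)$. Their means are linear in $t$ with bounded slope. Monotonicity and a finite grid of values of $t$ now give
\begin{equation}\label{eq:lln}
\E\sup_{t\le1}|\mathcal A_t-t|\to0,\qquad\mathcal A_t:=b^{-1}\int_0^{tT}h(Z_s)\dif s .
\end{equation}

\emph{Verification.} Put $U_t=F(Z_{tT})/b$, and let $\sigma_K$ be the first time that $U_t\ge K$. Up to $\sigma_K$, the process $U-\mathcal A$ is a local martingale. On $\{\sigma_K>0\}$ it is dominated there by an integrable variable. Also $P(\sigma_K=0)\to0$, and $\E[U_t;U_t\le K]=O(1/T)$ by \eqref{eq:tilt}. Let
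\[
v(t)=(1-\kappa)u(t)^\kappa,\qquad\alpha(t)=\kappa u(t)^{\kappa-1}=-v'(t).
\]
Apply the product rule to $\alpha(t)U_t$. The initial value and the term $\int\alpha'U\dif t$ have expectation $O(1/T)$. By \eqref{eq:lln} and integration by parts, $\int\alpha\dif\mathcal A$ may be replaced by $\int\alpha\dif t$. Thus, uniformly over stopping times $\sigma'\le\sigma_K\wedge1$,
\begin{equation}\label{eq:verify}
\E\big[v(\sigma')+\alpha(\sigma')U_{\sigma'};\,\sigma_K>0\big]=v(0)+o(1).
\end{equation}
By concavity, $x^\kappa\le v(t)+\alpha(t)x$, with equality at $x=u(t)$.

For (b), let $U^*=\sup_{t\le1}U_t$. Every stopping time $\sigma'\le1$ satisfies
\[
\E U_{\sigma'}^\kappa\le v(0)+o(1)+\E[(U^*)^\kappa;\,U^*\ge K].
\]
By (a), $P(U^*\ge x)\le C(1+\log x)^{r/2}/x$ for $x\ge1$. So the last term tends to zero as $K\to\infty$, uniformly in large $T$. Since $v(0)=(1-\kappa)^{1-\kappa}(1+\varepsilon)^\kappa$, (b) follows.

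For (c), apply \eqref{eq:verify} to $\sigma\wedge1$. The integrand equals $u(\sigma)^\kappa$ if $0<\sigma\le1$. The event $\sigma=\infty$ contributes at most $v(1)+O(1/T)$, where $v(1)=(1-\kappa)^{1-\kappa}\varepsilon^\kappa$. The event $\sigma<T^{-1/2}$ has vanishing probability by (a), and the integrand is bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:V}}\label{app:V}
By Theorem~\ref{thm:cal}, $V_N=\sup_{\tau\le N}\E_1R_\tau$. If $\kappa\le0$, then $R_n\le C$ on $A_n$, and \eqref{eq:bad} shows that $V_N$ is bounded.

\emph{An adapted coupling.} Let $\xi_i\in\R^D$ be the $z$-coordinates of $(s_1,H^{-1}s_0-s_1)(X_i)$, and put $z_n=n^{-1/2}\sum_{i\le n}\xi_i$. We use the following theorem of \citet{zaitsev}. For i.i.d.\ vectors with mean zero, identity covariance and a finite exponential moment, and for each $n$, there is a coupling with a standard Brownian motion $B$ such that
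\[
P\Big(\max_{k\le n}\Big|\sum_{i\le k}\xi_i-B(k)\Big|>C\log n+x\Big)\le Ce^{-x/C}\qquad(x>0),
\]
with $C$ independent of $n$.

Apply this independently on each block of times $((j-1)^4,j^4]$, and concatenate the Brownian paths. Then $B$ is a Brownian motion for the filtration that reveals $B$ continuously and reveals each block of data at the end of that block. Let $C_j$ be the event that
\[
\Big|\sum_{i\le n}\xi_i-B(x)\Big|\le j^{7/4}\quad\text{for all integers $n$ and reals $x$ in }[(j-1)^4,j^4].
\]
Outside an event of probability $Ce^{-c\sqrt j}$, the coupling error in each of the first $j$ blocks is at most $\sqrt j$, and $B$ oscillates by at most $j^{7/4}/2$ on block $j$. Hence $P(C_j^c)\le Ce^{-c\sqrt j}$, and
\begin{equation}\label{eq:couplingbad}
\sum_j\exp(C\log^6j)\,P(C_j^c)<\infty\quad\text{for every }C.
\end{equation}
For $n$ and $x$ in block $j$, on $A_n\cap C_j$ we have $|z_n-Z_{\log x}|=O(j^{-1/4})$ and $|z_n|=O(\log^3j)$. So any fixed quadratic form differs by $o(1)$ at these two points.

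Now let $\kappa>0$ and $\mu_i=\lambda_i/\kappa$. On $A_n\cap C_j$ we obtain
\begin{equation}\label{eq:transfer}
R_n=(1+o(1))\sqrt{\det H}\,F(Z_{\log x})^\kappa\qquad(j\to\infty).
\end{equation}

\emph{Upper bound.} Given $\tau\le N$, let $x$ be the end of the block that contains $\tau$. It is a stopping time of the joint filtration, and $\log x\le T+1$ for large $N$. Since $\E_1R_n=1$, the values of $\tau$ below a fixed number contribute $O(1)$ to $\E_1R_\tau$. So does the event that $A_\tau$ fails, by \eqref{eq:bad}. So does the event that $A_\tau$ holds but the corresponding $C_j$ fails, by \eqref{eq:couplingbad} and the bound $R_n\le\exp(C\log^6n)$ on $A_n$. Therefore \eqref{eq:transfer} and Lemma~\ref{lem:ou}(b) give
\[
V_N\le(1+o(1))\sqrt{\det H}\,(1-\kappa)^{1-\kappa}b^\kappa .
\]

\emph{Lower bound.} Let $\tau$ be the first $n$ with
\[
R_n\ge(1-\varepsilon)\sqrt{\det H}\,\big(b\,u((\log n)/T)\big)^\kappa,
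\]
or $N$ if there is no such $n\le N$. Almost surely, $A_n$ and $C_j$ hold eventually. So, outside an event of vanishing probability, $T^{-1/2}\le\sigma\le1$ implies $\tau\le\lceil e^{\sigma T}\rceil$, with the threshold reached, by \eqref{eq:transfer}. As $u$ is decreasing, we then have $R_\tau\ge(1-\varepsilon-o(1))\sqrt{\det H}\,(bu(\sigma))^\kappa$. Apply Lemma~\ref{lem:ou}(c) and let $\varepsilon\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:reg}}\label{app:reg}
\emph{Upper bounds.} Let $(w_n)$ be positive, adapted and invariant, with $\sup_\tau\E_1[R_\tau w_\tau]\le C$. Then $\beta_nw_n/C$ is an e-process by Lemma~\ref{lem:identity}, and its regret at time $n$ is $\log C-\E_1\log w_n$. If $H\succeq I$, splitting along $\ker(H-I)$ and completing the square gives
\begin{equation}\label{eq:split}
\Phi(a,\rho)\le|a|\,|\Pi\rho|+C|\rho|^2 .
\end{equation}

In case (iii), $\Pi\rho_n=0$ almost surely. Take $w_n=\exp(-2C|\hat\rho_n|^2)+n^{-2}$, with $C$ from \eqref{eq:split}. The product of $R_n$ and the first term is bounded on $A_n$. With \eqref{eq:bad} and $\E_1R_n=1$, this shows that $\sup_\tau\E_1[R_\tau w_\tau]<\infty$. Also $-\E_1\log w_n\le C\,\E_1(1+|\rho_n|)^2+2P_1(A_n^c)\log n=O(1)$.

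In cases (i) and (ii), put $x_n=1+\sqrt{2\log\log(n+2)}$ and
\[
w_n=e^{-m_n}\ind{|\hat\rho_n|\le x_n^{1/4}}+\frac1{\log^2(n+2)},\qquad
m_n=\begin{cases}\kappa_0x_n^2/2+Cx_n^{5/4}&\text{in (i)},\\ x_n|\Pi\hat\rho_n|+Cx_n^{1/2}&\text{in (ii)}.\end{cases}
\]
The second term of $w_n$ has bounded stopped expectation: use $V_N=O(\log N)$ from Theorem~\ref{thm:V} on each range $2^k\le\log\tau<2^{k+1}$.

For the first term, suppose that $A_n$ holds and $|\hat\rho_n|\le x_n^{1/4}$. If $C$ is large, then $\Phi(a,\rho_n)\le m_n$ for $|a|\le x_n$. For $|a|\ge x_n$ and large $n$, the radial derivative of $\Phi(\cdot,\rho_n)$ is at most $\vartheta|a|$, where $\vartheta=(1+\kappa_0)/2<1$. Hence
\[
R_ne^{-m_n}\le C\exp\big(\vartheta(|a_n|^2-x_n^2)^+/2\big).
\]
The supremum over $n$ of the right side, restricted to $A_n$, is integrable. Indeed, by the coupling and \eqref{eq:couplingbad} we may replace $a_n$ by a $d$-dimensional Ornstein--Uhlenbeck process at time $\log n$. Apply Lemma~\ref{lem:ou}(a) with $q=|a|^2/2$ on each interval $[k,k+1]$. This bounds the expectation by
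\[
C+C\sum_{k\ge1}y_k^{d/2}e^{-y_k}<\infty,\qquad y_k=\tfrac12\big(1+\sqrt{2\log k}\big)^2 .
\]
With \eqref{eq:bad}, we conclude that $\sup_\tau\E_1[R_\tau w_\tau]<\infty$.

The event that $A_n$ fails or $|\hat\rho_n|>x_n^{1/4}$ has probability $O(x_n^{-p})$ for every $p$, so it contributes $o(1)$ to $-\E_1\log w_n$. On its complement $-\log w_n\le m_n$. Since $\E_1|\Pi\rho_n|\to\E|\Pi\rho|$, the upper bounds follow.

\medskip
\emph{Lower bounds.} The following lemma needs only the assumptions of Section~\ref{sec:general}.

\begin{lemma}\label{lem:lower}
Let $U$ be a compact symmetric neighbourhood of $\id$. Let $\tau$ be a stopping time with values in a set of $J$ sample sizes $n_j\le N$. Let $q_j^0$ and $q_j$ be the null posterior masses, at time $n_j$, of $U$ and of $\{g\in U:\tau(g^{-1}X)=n_j\}$. If each $\log q_j^0$ is $P_1$-integrable, then
\[
\Reg_N\ge\frac1J\sum_j\E_1\log(Jq_j+q_j^0)-\log\frac{2\nu(UU)}{\nu(U)}.
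\]
\end{lemma}

\begin{proof}
Given an e-process $E$, let $\bar E_n(x)$ and $E_n'(x)$ be the $\nu$-averages of $E_n(gx)$ over $g\in U$ and $g\in UU$, respectively. Then $E'$ is an e-process under $P_0$. By right invariance of $\nu$, $E_n'(hx)\ge c\bar E_n(x)$ for $h\in U$, where $c=\nu(U)/\nu(UU)$. Apply Lemma~\ref{lem:identity} to $E'/\beta$, once at $\tau$ and once at each fixed $n_j$, and add the results:
\[
\frac1J\sum_j\E_1\Big[\frac{\bar E_{n_j}}{\beta_{n_j}}\,(Jq_j+q_j^0)\Big]\le\frac2c .
\]
In particular $\log(1+\bar E_{n_j}/\beta_{n_j})$ is integrable. So Jensen's inequality and Fubini's theorem show that $\E_1\log(\bar E_{n_j}/\beta_{n_j})$ is at least the average over $g\in U$ of $\E_{1,g}\log(E_{n_j}/\beta_{n_j})$. Jensen's inequality applied to the display finishes the proof.
\end{proof}

Take $U$ small, $J=\lfloor\frac12\log_4N\rfloor$, and $n_j=4^j$ for $J<j\le2J$. Then $\log J=L+O(1)$. On $\Omega_{n_j}$ we have $q_j^0\ge1/2$, and (R1) always gives
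\[
\log(1/q_j^0)\le C+C\sum_{i\le n_j}M(X_i)+\log^+D_{0,n_j}.
\]
By (R3) and the Cauchy--Schwarz inequality, $\E_1\log(1/q_j^0)=O(1)$.

Put $x^2=2\log J+4d\log\log J$. Let $\tau$ be the first $n_j$ with $|a_{n_j}|\ge x$, or $n_{2J}$ if there is none. Let $G_j$ be the event that all of the following hold, where $i$ ranges over the grid:
\begin{itemize}
\item $\Omega_{n_i}$ holds and $|a_{n_i}|\le x-2/x$, for all $i$;
\item $|a_{n_i}|\le x/5$ for $j-L\le i<j$;
\item $|a_{n_j}|+|\rho_{n_j}|\le L^{1/8}$.
\end{itemize}
By the Berry--Esseen theorem for balls, whose errors sum to $O(J2^{-J})$,
\[
P_1(G_j^c)\le CJx^de^{-x^2/2}+CLe^{-cx^2}+o(1)\to0,
\]
uniformly in $j$.

On $G_j$, take a unit vector $w$ and let $g=\exp(u/\sqrt{n_j})$, with $u$ within $1/x$ of $a_{n_j}-(x+2/x)w$. Then $|u|\le3x/2$, and at time $n_i$ the local coordinate of $g$ is $2^{i-j}u$. By Lemma~\ref{lem:laplace}(a), $|a_{n_i}(g^{-1}X)|<x$ for $i<j$, whereas $|a_{n_j}(g^{-1}X)|\ge x$. So $\tau(g^{-1}X)=n_j$. Lemma~\ref{lem:laplace}(b) now gives $q_j\ge cx^{-d}\exp(\Phi(xw,\rho_{n_j})-x^2/2)$, that is,
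\[
\log(Jq_j)\ge\Phi(xw,\rho_{n_j})-O(\log L).
\]
In case (i), let $w$ be an eigenvector for $\lambda_{\min}(H)$. The right side is then $\kappa_0L-o(L)$. In case (ii), let $w\in\ker(H-I)$ point in the direction of $-\Pi\rho_{n_j}$. The right side is then $x|\Pi\rho_{n_j}|-O(L^{1/4})$. Off $G_j$ we use $Jq_j+q_j^0\ge q_j^0$. Lemma~\ref{lem:lower}, the central limit theorem and uniform integrability of $|\rho_n|$ give both lower bounds. \qed

\subsection{Proof of Theorem~\ref{thm:t}}\label{app:t}
Let $\phi$ be the standard normal density. Define the nonincreasing function
\[
\psi(z)=\sup_{y\ge z}y\phi(y)=\int_{z\vee1}^\infty(y^2-1)\phi(y)\dif y .
\]
We first show that, for all large $N$ and all $W$ simultaneously,
\begin{equation}\label{eq:sandwich}
(1-\varepsilon)\int\psi\Big((1+\varepsilon)\sqrt{2\eta(\delta)L}\Big)\dif W\le\frac{V_N}T
\le(1+\varepsilon)\int\psi\Big((1-\varepsilon)\sqrt{\tfrac{4L}{2+\delta^2}}\Big)\dif W+\frac1L .
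\end{equation}
We use \eqref{eq:haar} with $Q_\delta$ in place of $P_1$. All estimates in the proof of \eqref{eq:sandwich} are uniform in $\delta$. Put $n_0=\lceil\sqrt T\rceil$ and $S_n=n^{-1/2}\sum_{i\le n}(\zeta_i,(\zeta_i^2-1)/\sqrt2)$, whose law does not depend on $\delta$. We have
\begin{equation}\label{eq:linear}
\sqrt{n/2}\,(e^{2Y_n}-1)=\frac{(\sqrt2\,\delta,1)\cdot S_n}{1+\delta^2},\qquad\text{so}\qquad\sqrt{n/2}\,|e^{2Y_n}-1|\le\sqrt{\eta(\delta)}\,|S_n| .
\end{equation}

\emph{Upper bound in \eqref{eq:sandwich}.} Put $\mathcal I=2+\delta^2$ and $t_n=(1-\varepsilon)\sqrt{2L/(\mathcal In)}$. We split \eqref{eq:haar} according to $t$ and $n=\tau_t$.

The values $n<n_0$ contribute at most $n_0$. Next consider the event $|S_n|>L^{1/4}$. On each block $[k,4k)$, Doob's inequality bounds its probability by $O(L^{-4})$. By \eqref{eq:block} and the Cauchy--Schwarz inequality, its total contribution is $O(T/L^2)$. From now on let $n\ge n_0$ and $|S_n|\le L^{1/4}$.

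Suppose $|t|\le t_n$. Let $Q_{\delta,t}$ be the law of $e^tX$ under $Q_\delta$. At the sample $e^tX^n$, the log-likelihood ratio of $Q_{\delta,t}$ to $Q_\delta$ is
\[
n\Lambda(t)+\tfrac n2\delta^2(e^t-1)^2+\delta e^t(e^t-1)\sum_{i\le n}\zeta_i+\tfrac12(e^{2t}-1)\sum_{i\le n}(\zeta_i^2-1).
\]
This is at most $(1+o(1))(1-\varepsilon)^2L+O(L^{3/4})\le(1-\varepsilon)L$. Changing measure to $Q_\delta$, we see that this part contributes at most
\[
\sum_n2t_nc_nT^{1-\varepsilon}Q_\delta(\tau=n)=O(\sqrt L\,T^{1-\varepsilon}).
\]

Suppose $|t|>t_n$. By \eqref{eq:linear}, $|Y_n|\le CL^{1/4}/\sqrt{\mathcal In}=o(|t|)$. The range $|t|<N^{-1/2}$ contributes at most $2c_NN^{-1/2}\le2$. By \eqref{eq:chernoff} with $\delta=0$, the range $|t|>1/L$ contributes at most $\sum_{n\ge n_0}2e^{-cn/L^2}=o(1)$. In the remaining range, put $z=(1-\varepsilon)\sqrt{2n}\,|t|$. Then
\[
f_n(t+Y_n)\le\sqrt{n/\pi}\,e^{-z^2/2}=\frac{z\phi(z)}{(1-\varepsilon)|t|}\le\frac{\psi\big((1-\varepsilon)^2\sqrt{4L/\mathcal I}\big)}{(1-\varepsilon)|t|}.
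\]
The integral of $1/|t|$ over this range is at most $T$. Renaming $\varepsilon$ gives the upper bound.

\emph{Lower bound in \eqref{eq:sandwich}.} Let $\hat\delta_n$ be the sample mean divided by the sample standard deviation (with divisor $n$). It is invariant. Put
\[
\hat z=1\vee(1+3\varepsilon)\sqrt{2\eta(\hat\delta_{n_0})L},\qquad z_\pm=1\vee(1+3\varepsilon\pm\varepsilon)\sqrt{2\eta(\delta)L}.
\]
Stop at the first $n\ge n_0$ with $\sqrt{2n}\,|Y_n|\ge\hat z$, or at $N$ if this comes first. The function $\log\eta$ is Lipschitz both in $\delta$ and in $\log|\delta|$, so $z_-\le\hat z\le z_+$ with probability tending to one. By \eqref{eq:linear} and the law of the iterated logarithm in $\R^2$, with probability tending to one,
\begin{equation}\label{eq:lil}
\sqrt{2n}\,|Y_n|\le(1+\varepsilon)\sqrt{2\eta(\delta)L}\le(1-\varepsilon/2)z_-\qquad(n_0\le n\le N).
\end{equation}

Fix $t$ with $N^{-1/2+\varepsilon}\le|t|\le N^{-\varepsilon}$, and put $n_t=z_-^2/(2t^2)$. On the events above, $\tau_t$ lies in the window $[\varepsilon^2n_t/4,\,10n_t]\subset(n_0,N)$. On this window $\max|S_n|=O_P(1)$ by Doob's inequality, so $Y_n=o_P(|t|)$ uniformly there. Also $X_n^2\le1+\zeta_n^2\le3T$ for all $n\le N$, with probability tending to one. So the increments of $\sqrt{2n}(t+Y_n)$ in the window are $O(TN^{-\varepsilon})$, and the overshoot over $\hat z$ is at most of this order. It follows that $\tau_t\Lambda(t+Y_{\tau_t})=\hat z^2/2+o_P(1)$ and $\sqrt{2\tau_t}=(1+o_P(1))\hat z/|t|$. Hence
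\[
f_{\tau_t}(t+Y_{\tau_t})=(1+o_P(1))\frac{\hat z\phi(\hat z)}{|t|}\ge(1+o_P(1))\frac{\psi(z_+)}{|t|},
\]
uniformly in $t$. The integral of $1/|t|$ over these $t$ is $(1-4\varepsilon)T$. Renaming $\varepsilon$ completes the proof of \eqref{eq:sandwich}.

\emph{Parts (a)--(c).} We have $\psi\le\phi(1)=1/\sqrt{2\pi e}$, with equality on $[0,1]$. Taking $W$ to be the point mass at $\delta=L$ gives (a). For (b), use $\psi(z)\ge ce^{-z^2/2}$ and integrate over a small neighbourhood of $\delta$.

For (c), let $h(\delta)$ be either $\sqrt{2\eta(\delta)}$ or $2/\sqrt{2+\delta^2}$. Both decrease in $|\delta|$ and are asymptotic to $2/|\delta|$. So $W(h<x)\sim Ax/2$ as $x\downarrow0$, and $W(h<x)\le Cx$ for all $x>0$. For fixed $c>0$, dominated convergence gives
\[
\int\psi(c\sqrt L\,h)\dif W=\int_1^\infty(y^2-1)\phi(y)\,W\Big(h<\frac y{c\sqrt L}\Big)\dif y
\sim\frac A{2c\sqrt L}\int_1^\infty(y^3-y)\phi(y)\dif y=\frac{A\phi(1)}{c\sqrt L}.
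\]
Insert this in \eqref{eq:sandwich} and let $\varepsilon\to0$.

\emph{Part (d), lower bound.} We apply Lemma~\ref{lem:lower} with $U=[-1,1]$ and the grid of Appendix~\ref{app:reg}. Let $\tau$ be the first $n_j$ with $\sqrt{2n_j}\,|Y_{n_j}|\ge\hat z$, or the last grid point if there is none. The null posterior density of $t$ is $f_n(Y_n-t)$. By its unimodality, $\log(1/q_j^0)\le C+n_j\Lambda(Y_{n_j})$, which has bounded mean by \eqref{eq:chernoff}.

Fix $\delta$, and fix $K$ with $2^{-K}<\varepsilon/4$. With $Q_\delta$-probability tending to one, uniformly in $j$, we have $z_-\le\hat z\le z_+$, the bound \eqref{eq:lil}, and $\sqrt{2n_i}\,|Y_{n_i}|\le L^{1/4}$ for $j-K\le i\le j$. On this event consider those $t$ for which $\sqrt{2n_j}(Y_{n_j}-t)\in[\hat z,\hat z+1]$. They satisfy $\sqrt{2n_i}\,|t|\le\frac32\hat z\,2^{i-j}$, so $\tau(e^{-t}X)=n_j$. Thus $q_j\ge c\exp(-(\hat z+1)^2/2)$, and
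\[
\log(Jq_j)\ge\big(1-(1+5\varepsilon)^2\eta(\delta)\big)L-O(1).
\]
The variable $\log(Jq_j+q_j^0)-\log q_j^0$ is nonnegative and at least $\log(Jq_j)$. So Fatou's lemma in $\delta$, followed by $\varepsilon\to0$, gives the lower bound.

\emph{Part (d), upper bound.} Fix $K>0$, and write $\hat\eta=\eta(\hat\delta_n)$. Define invariant weights by $w_n=L^{-2}$ for $n<L^2$, by $w_n=0$ for $n>N$, and otherwise by
\[
w_n=T^{\hat\eta-1-\varepsilon}\ind{|\hat\delta_n|\le K}+T^{-1}.
\]
We claim that $\sup_\tau\E_0[\beta_\tau w_\tau]\le C$, with $C$ independent of $N$. The values $n<L^2$ contribute at most one, and the term $T^{-1}$ is covered by Theorem~\ref{thm:explicit}. For the remaining term we distinguish two cases.

If $n\Lambda(Y_n)\ge\hat\eta L$, then $T^{\hat\eta-1-\varepsilon}f_n(Y_n)\le T^{-1}c_ne^{-\varepsilon n\Lambda(Y_n)}$. By \eqref{eq:haar} and the argument for \eqref{eq:block}, each block $[k,4k)$ contributes at most $T^{-1}c_{4k}(1/c_{\varepsilon k}+1/c_k)=O(1/T)$. There are $O(T)$ blocks.

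Now let $n\Lambda(Y_n)<\hat\eta L$, with $n\ge L^2$ and $|\hat\delta_n|\le K$. Then $Y_n=o(1)$. Let $\hat P$ be the maximum likelihood normal distribution and $\hat p$ its likelihood. Any normal distribution $P$ has likelihood $\hat p\,e^{-n\mathrm{KL}(\hat P\|P)}$.

As a function of $(\delta,t)$, this divergence has a nondegenerate minimum at $(\hat\delta_n,Y_n)$ and is bounded away from zero outside any neighbourhood of that point. It is also at least $\Lambda$ of the logarithm of the ratio of the two standard deviations, so $\int e^{-\mathrm{KL}}\dif t\le1/c_1$ for every $\delta$. Since the prior density is locally bounded, it follows that $\bar p_1\le C\hat p/n$.

In the mean parameters $(\E X,\E X^2)$, the Hessian of the divergence at its minimum is the inverse of $\mathrm{Cov}_{\hat P}(X,X^2)$. On the line $\E X^2=1$, the resulting quadratic approximation therefore has minimum
\[
\frac{(e^{2Y_n}-1)^2}{2\,\mathrm{Var}_{\hat P}(X^2)}=(1+o(1))\frac{\Lambda(Y_n)}{\hat\eta}.
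\]
Integrating over an interval of length $n^{-1/2}$ around the minimizer, where the prior density is bounded below, gives
\[
p_{1,0}\ge c\,n^{-1/2}\hat p\,\exp\big(-(1+\varepsilon)n\Lambda(Y_n)/\hat\eta\big).
\]
Consequently
\[
R_n=\frac{f_n(Y_n)\,\bar p_1}{p_{1,0}}\le C\exp\Big(n\Lambda(Y_n)\Big(\frac{1+\varepsilon}{\hat\eta}-1\Big)\Big)\le CT^{1+\varepsilon-\hat\eta}.
\]
By Lemma~\ref{lem:identity}, this case also contributes $O(1)$, and the claim is proved.

Thus $\beta_nw_n/C$ is an e-process. Its regret is $O(\log L)$ for $n<L^2$. For $L^2\le n\le N$, consistency of $\hat\delta_n$ bounds its regret by
\[
L\int\big(1+\varepsilon-\eta(\delta)\ind{|\delta|\le K}\big)\dif W+o(L).
\]
Letting $K\to\infty$ and $\varepsilon\to0$ completes the proof. \qed

\end{document}
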